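# Acyclic edge colouring of sparse graphs without recolouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basavaraju and Chandran proved that every graph of maximum average degree less than 4 has an acyclic edge colouring with Δ+3 colours. We give a short, self-contained proof. It shows that such a graph has a vertex u of degree at most 3 such that *every* acyclic (Δ+3)-edge-colouring of G−u extends to G. No edge is ever recoloured.

## 1. Introduction

Graphs are finite and simple. An edge colouring is *acyclic* if it is proper and no cycle uses only two colours. Let a′(G) be the least number of colours in such a colouring of G. Fiamčík [6] and Alon, Sudakov and Zaks [1] conjectured that a′(G) ≤ Δ(G)+2. We give a new proof of the following theorem.

**Theorem 1** (Basavaraju and Chandran [4]). *If every nonempty induced subgraph H of G satisfies |E(H)| ≤ 2|V(H)|−1, then a′(G) ≤ Δ(G)+3.*

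The hypothesis says that G has maximum average degree less than 4. It holds for triangle-free planar graphs and for unions of two forests.

### Previous results

Fiedorowicz, Hałuszczak and Narayanan [7] proved the bound Δ+6 for triangle-free planar graphs and for unions of two forests. The proof of Theorem 1 in [4] uses five configurations, nineteen claims, and a separate theorem on graphs of maximum degree 4 [3].

The best known bound under the same hypothesis is Δ+2. It was proved by Hou [8] and independently by Wang et al. (see the introduction of [10]), and again by Wang and Zhang [10]. For the larger class of 3-degenerate graphs, Anto, Basavaraju, Hegde and Kulamarva [2] proved the bound Δ+5. The proofs in [2, 4, 8, 10] rest on long case analyses that modify a colouring of a subgraph.

The shortest route to Theorem 1 that I can assemble from the literature combines discharging with three lemmas about a minimal counterexample:

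- A neighbour of a vertex of degree 2 has at least four neighbours of degree at least 4 ([9]; [10, Lemma 3]).
- Every neighbour of a vertex of degree 3 has degree at least 5 [9].
- Every vertex has at least two neighbours of degree at least 4 [5, Lemma 6].

The published proof of the third lemma alone is a recolouring argument with four subcases, some of which branch further.

### What is new

We replace these arguments with one extension statement, which to my knowledge is new.

**Theorem 2.** *Every nonempty graph G with |E(G)| ≤ 2|V(G)|−1 has a vertex u of degree at most 3 with the following property. For every k ≥ Δ(G)+3, every acyclic edge colouring of G−u with colours from {1,…,k} extends to such a colouring of G.*

To deduce Theorem 1, fix k = Δ(G)+3. Theorem 2 applies with this k to every nonempty induced subgraph of G. By induction on the number of vertices, all these subgraphs, including G, have acyclic edge colourings with k colours.

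Theorem 2 follows at once from Lemmas 3 and 4 below. Their proofs use no outside result and need no separate treatment of small Δ. The new idea concerns a vertex of degree 3. One inclusion–exclusion count leads to two candidate colourings of its three edges, and these cannot both fail. We do not reprove the bound Δ+2.

## 2. Finding the vertex

Degrees d(v) are always taken in G. A vertex is *small* if its degree is at most 3, and *big* otherwise. It is *rich* if it has at least four big neighbours. Call a vertex u *removable* if one of the following holds:

1. d(u) ≤ 1;
2. d(u) = 2 and some neighbour of u is not rich;
3. d(u) = 3, no neighbour of u is rich, and some neighbour of u has degree at most 5.

**Lemma 3.** *Every nonempty graph of average degree less than 4 has a removable vertex.*

*Proof.* Suppose there is none. Give each vertex v charge d(v). Each rich vertex sends 1 to each of its small neighbours. Each non-rich vertex of degree at least 6 sends 1/3 to each of its small neighbours.

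A rich vertex keeps at least 4. A non-rich vertex of degree d ≥ 6 keeps at least 2d/3 ≥ 4. No other vertex sends anything, so every big vertex ends with at least 4.

Since no vertex is removable, every small vertex has degree 2 or 3. A vertex of degree 2 has two rich neighbours, so it receives 2. A vertex of degree 3 has a rich neighbour or three neighbours of degree at least 6, so it receives at least 1. Thus every vertex ends with at least 4, contradicting the bound on the average degree. ∎

## 3. Extending the colouring

**Lemma 4.** *Let u be a removable vertex of a graph G, and let k ≥ Δ(G)+3. Every acyclic edge colouring of G−u with colours from {1,…,k} extends to such a colouring of G.*

*Proof.* Fix the colouring of G−u. For a neighbour x of u, let M(x) be the set of colours missing at x. Then

$$|M(x)| = k-d(x)+1\ge 4 .$$

Let x, y be distinct neighbours of u, and let a ∈ M(x) and b ∈ M(y) be distinct colours. Say that (x,a) and (y,b) *clash* if G−u contains a path from x to y whose edges are coloured b, a, …, b, a, in this order. Equivalently, colouring ux with a and uy with b would close a two-coloured cycle.

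Every cycle through u uses exactly two edges at u. So it suffices to give the edges at u distinct colours, each missing at the other end of its edge, with no clash. We use three observations.

**(A)** *If b ∈ M(x) or a ∈ M(y), then (x,a) and (y,b) do not clash.*

Indeed, the path needs an edge coloured b at x and an edge coloured a at y.

**(B)** *If y ≠ z, then (x,a) cannot clash with both (y,b) and (z,b).*

There is only one way to follow the colours b, a, b, a, … from x. Since b is missing at y and at z, this walk stops as soon as it reaches either of them.

**(C)** *If x is not rich and T is a set of at least four colours, then there are distinct colours a ∈ M(x) and b ∈ T such that (x,a) does not clash with (y,b) for any y.*

As x has at most three big neighbours, some b ∈ T appears on no edge from x to a big vertex. If b ∈ M(x), take any a ∈ M(x)∖{b}. Otherwise b is the colour of an edge xw with w small. At most three colours appear at w, so we can take a ∈ M(x) that is also missing at w. In both cases a ≠ b, and no path from x begins with the colours b, a. This proves (C).

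**Degree at most 2.** If d(u) ≤ 1, no clash is possible. If u has exactly two neighbours x and y, with x not rich, apply (C) with T = M(y). Colour ux with a and uy with b.

**Degree 3.** Let x, y, z be the neighbours of u, and write X = M(x), Y = M(y), Z = M(z). One neighbour has degree at most 5, so one of these sets has size at least k−4. By inclusion–exclusion,

$$|X\cap Y|+|X\cap Z|+|Y\cap Z|\ \ge\ |X|+|Y|+|Z|-k\ \ge\ 4+4+(k-4)-k\ =\ 4. \tag{1}$$

Rename the neighbours so that I = Y∩Z is a largest of the three intersections. Then |I| ≥ 2. No neighbour of u is rich, so (C) applies to x. We choose colours a ∈ X, b ∈ Y, c ∈ Z and j ∈ I such that

$$a\notin\{b,c\},\qquad j\notin\{a,b,c\},\qquad (x,a)\text{ clashes with neither }(y,b)\text{ nor }(z,c). \tag{2}$$

Here b = c is allowed.

- Suppose |I| ≥ 4. Take a, b from (C) with T = I, put c = b, and pick j ∈ I∖{a,b}.
- Suppose |I| ≤ 3. By (1), X meets Y or Z; by symmetry, say Z. Take a, b from (C) with T = Y. If a ∉ Z, pick c ∈ X∩Z and then j ∈ I∖{c}. If a ∈ Z, pick j ∈ I∖{a} and then c ∈ Z∖{a,j}. Either way, (x,a) and (z,c) do not clash, by (A).

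Now consider the two colourings

$$(ux,uy,uz)\mapsto(a,\,j,\,c)\qquad\text{and}\qquad(ux,uy,uz)\mapsto(a,\,b,\,j).$$

Both are proper, by (2). Since j is missing at both y and z, (A) shows that neither colouring has a clash between y and z. By (2), the first can therefore fail only if (x,a) clashes with (y,j), and the second only if (x,a) clashes with (z,j). By (B), these clashes cannot both occur. So one of the two colourings is acyclic. ∎

This proves Theorem 2, and hence Theorem 1.

## 4. Remarks

**Algorithm.** The proof gives a greedy polynomial-time algorithm. Repeatedly delete a removable vertex of the current graph, then restore the vertices in reverse order. Each step colours at most three new edges. The order depends only on the graph, and any choice that keeps the colouring acyclic can be completed.

**Credit.** Observations (A) and (B) are forms of standard facts [4, Lemma 1 and Fact 1]. The degree-2 case, and with it the idea behind (C), is essentially known; see [4, Section 3.2], [9] and [10, Lemma 3]. Transfers of 1 and 1/3 also occur in Hou's discharging argument [8]. The new ingredient is the third type of removable vertex, together with its extension argument.
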